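# Smooth supersymmetric AdS₃ solutions of heterotic supergravity with parametric scale separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a sequence of exact, smooth, supersymmetric solutions $\mathrm{AdS}_3\times K$ of heterotic supergravity in which the AdS radius becomes arbitrarily large compared with the diameter of $K$. The manifold $K$ is fixed and simply connected, all fluxes are quantised, and there are no singular or smeared sources. In string units the curvature tends to zero and the injectivity radius tends to infinity. The string coupling tends to zero. The proof uses the collapsing circle bundles over Calabi–Yau threefolds of Lotay and Sá Earp, with a Schoen threefold as base.

## 1. Introduction

### 1.1 The problem and previous results

A family of compactifications $\mathrm{AdS}\times K$ is *parametrically scale separated* if the AdS radius $\ell$ becomes arbitrarily large compared with the Kaluza–Klein length of $K$. The existence of such families is a central open problem in string compactification [Co]. Lüst, Palti and Vafa conjectured that there are no supersymmetric ones [LPV]. Collins, Jafferis, Vafa, Xu and Yau conjectured a universal upper bound on the first spin-two Kaluza–Klein mass in AdS units [CJ+]. There are also no-go arguments for broad classes of supergravity solutions [GS+]. For heterotic $\mathrm{AdS}_3$ solutions the question was raised in [DLMS].

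The best previous results are the following.

* The type II candidates [DGKT, FTV, VH] solve the ten-dimensional equations after their orientifold planes are smeared. The backreaction has been computed to first order [Ju, MPQT, CJV+]. The recent construction [ACFZ] removes the orbifold singularities but still smears the orientifold planes.
* Tringas and Wrase [TW] found scale-separated heterotic $\mathrm{AdS}_3$ candidates on orbifolds of nilmanifolds. Their term $\operatorname{tr}R\wedge R$ consists of intersecting delta functions, and they solve the equations only after smearing it.
* Constructions using Casimir energy, such as [DDMT], break supersymmetry and rely on a quantum source.
* Exact smooth heterotic $\mathrm{AdS}_3$ solutions are known from symmetric ansätze, for example [DG]. Clarke, Garcia-Fernandez, Moreno and Tipler [CGMT] obtain exact large-volume solutions by perturbing torsion-free $G_2$-structures. Their existence theorem asserts neither that the cosmological constant is nonzero nor that the flux is quantised.

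To my knowledge, no supersymmetric family with quantised fluxes and parametric scale separation has been shown to solve the unsmeared ten-dimensional equations. We construct one.

### 1.2 The equations

Let $\varphi$ be a $G_2$-structure on a closed 7-manifold $K$, with metric $g$ and dual form $\psi=*\varphi$. Put $\tau(\varphi)=\frac17\langle d\varphi,\psi\rangle$. We take the Yang–Mills field to be trivial. The heterotic $G_2$ system for $\varphi$, a function $\Phi$, a 3-form $H$ and a metric connection $\theta$ on $TK$ is then

$$
\begin{aligned}
&d(e^{-2\Phi}\psi)=0,\qquad \tau(\varphi)=\lambda\in\mathbb R,\qquad H=\tfrac76\lambda\varphi-e^{2\Phi}*d(e^{-2\Phi}\varphi),\\
&R_\theta\wedge\psi=0,\qquad dH=-\tfrac{\alpha'}4\operatorname{tr}(R_\theta\wedge R_\theta).
\end{aligned}\tag{1}
$$

Here $\operatorname{tr}$ is the matrix trace on $TK$, and $\alpha'>0$ is the physical sign. A solution with $\lambda\ne0$ gives a supersymmetric solution of the ten-dimensional equations of motion on $\mathrm{AdS}_3\times K$, with AdS radius $\ell=12/(7|\lambda|)$; see [KO, DLMS, SGLS]. The squared spin-two masses are the eigenvalues of $\Delta_\Phi u=e^{2\Phi}d^*(e^{-2\Phi}du)$ [BE]. Let $\mu_1$ be the first positive one.

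Put $\ell_s=2\pi\sqrt{\alpha'}$. Flux quantisation consists of two conditions:

$$
\ell_s^{-2}\int_C H\equiv \widehat{\tfrac12p_1}(\theta)(C)\pmod{\mathbb Z}\quad\text{for every integral 3-cycle }C,\tag{Q1}
$$

$$
\frac{2}{\ell\,\ell_s^{6}}\int_K e^{-2\Phi}\,\mathrm{vol}\in\mathbb Z.\tag{Q2}
$$

A hat denotes a Cheeger–Simons differential character [CS], so (Q1) includes the Chern–Simons shift. We write $\mathbf i(\gamma)$ for the character given by integrating a form $\gamma$ modulo $\mathbb Z$. If $\theta$ is an $SU(3)$-connection, the last equation of (1) and condition (Q1) become

$$
dH=-\ell_s^2\,c_2(\theta),\qquad \mathbf i(\ell_s^{-2}H)=-\hat c_2(\theta).\tag{2}
$$

### 1.3 The result

**Theorem A.** *Fix $\alpha'>0$. There is a closed simply connected 7-manifold $K$ with a sequence of smooth solutions of (1), satisfying $\lambda>0$, (Q1) and (Q2), along which the following hold.*

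1. *Scale separation: $\operatorname{diam}(K,g)/\ell\to0$ and $\ell^2\mu_1\to\infty$. Also, $\ell^2$ times the 161st eigenvalue of the Hodge Laplacian on $\Omega^*(K)$ tends to infinity.*
2. *Small curvature, large size and weak coupling:*
$$\alpha'\sup\big(|\mathrm{Rm}_g|+|R_\theta|+|H|^2+|d\Phi|^2\big)\to0,\qquad \operatorname{inj}(K,g)/\ell_s\to\infty,\qquad \sup e^\Phi\to0.$$
3. *The curvature of $\theta$ is asymptotic to the Riemann tensor: $\sup|R_\theta-\mathrm{Rm}_g|/\sup|\mathrm{Rm}_g|\to0$. The same holds with $\mathrm{Rm}_g$ replaced by the curvature of the Hull connection $\nabla^g-\frac12H$.*

This settles the existence of parametric scale separation in heterotic supergravity, in the form (1). In particular, no bound of the kind conjectured in [LPV, CJ+] holds for flux-quantised solutions of (1). The theorem concerns supergravity. It makes no claim about all orders in $\alpha'$, quantum corrections, or a dual conformal field theory.

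### 1.4 Method

The key idea comes from Lotay and Sá Earp [LS]. On a circle bundle over a Calabi–Yau threefold, they consider the coclosed $G_2$-structures $\varepsilon\eta\wedge\omega+\operatorname{Re}\Omega$. They tie the fibre length $\varepsilon$ to $\alpha'$ so that $dH$ balances the Chern–Simons defect, and obtain approximate solutions. These structures have $\tau\sim\varepsilon$ and diameter $\sim1$, which is the hierarchy we need.

We use circle bundles whose curvature need not be the Kähler form. This lets the fibre be long in string units. We then produce exact solutions with prescribed flux by a Lyapunov–Schmidt reduction. A finite symmetry group removes the obstructions to deforming $\theta$.

Several other ideas are borrowed. Using $\operatorname{tr}R\wedge R$ as the negative source, together with a large flux that the Bianchi identity does not constrain, follows [TW]. The auxiliary Higgs field in Lemma 3 is standard [Wa], and an auxiliary vector field like our $X$ appears in [CGMT]. The functional in Lemma 1 is a form of the superpotential of [DLMS].

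## 2. An existence theorem on circle bundles

Let $V$ be a compact simply connected Calabi–Yau threefold, with Ricci-flat Kähler form $\omega_0$, metric $g_V$ and holomorphic volume form $\Omega_0$. Calabi–Yau structures are always normalised by

$$\tfrac16\omega^3=\tfrac14\operatorname{Re}\Omega\wedge\operatorname{Im}\Omega.\tag{3}$$

The Levi-Civita connection $\theta_0$ has holonomy $SU(3)$, and $b_1=b_5=h^{2,0}=0$.

Let $G$ be a finite group acting on $V$ and preserving $\omega_0$ and $\Omega_0$. Let $F$ and $D$ be $G$-invariant harmonic 2-forms with integral periods. They determine differential characters $\hat F$ and $\hat D$. Let $r>0$. We call these data **admissible** if:

* **(A1)** $2\omega_0=F+r^{-2}D$, $\ \int F\omega_0^2=\int\omega_0^3$, and $2\int F^2\omega_0\ne\int\omega_0^3$.
* **(A2)** $\hat F\cdot\hat D-\hat c_2(\theta_0)=\mathbf i(\gamma)$ for some $G$-invariant 3-form $\gamma$. In particular, $d\gamma=F\wedge D-c_2(\theta_0)$.
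* **(A3)** $H^1(V,\operatorname{End}TV)^G=0$.

Let $\pi:K\to V$ be the $\mathbb R/\mathbb Z$-bundle with connection $\eta$ satisfying $d\eta=F$. Put $g_\varepsilon=\varepsilon^2\eta^2+g_V$. We also regard $\theta_0$ as a connection on $TK=\mathbb R\oplus\pi^*TV$.

**Theorem B.** *For admissible data and every sufficiently small $\varepsilon>0$, there is a smooth solution of (1) and (Q1) on $K$ with $\ell_s=\varepsilon/r$ and $\lambda=\frac67\varepsilon+O(\varepsilon^2)$. The tensors*

$$\varphi-(\varepsilon\eta\wedge\omega_0+\operatorname{Re}\Omega_0),\qquad \Phi,\qquad H,\qquad \theta-\theta_0$$

*are $O(\varepsilon)$ in the $C^3$ norm defined by $g_\varepsilon$ and $\theta_0$.*

### Set-up

Let $\mathcal A^p$ consist of the expressions $\alpha+e_0\wedge\beta$, where $\alpha$ and $\beta$ are $G$-invariant forms on $V$ of degrees $p$ and $p-1$. Let $\xi$ be the vector dual to $e_0$. For $\varepsilon\in\mathbb R$ define

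$$d_\varepsilon(\alpha+e_0\wedge\beta)=d\alpha-e_0\wedge d\beta+\varepsilon F\wedge\beta .$$

For $\varepsilon>0$, setting $e_0=\varepsilon\eta$ embeds $(\mathcal A,d_\varepsilon)$ in the de Rham complex of $K$. For $\varepsilon=0$ it is the complex of $(G\times S^1)$-invariant forms on $M=V\times S^1$. We integrate over $M$. Stokes' theorem holds for every $d_\varepsilon$. All fields in Sections 2–4 are invariant in this sense.

On $M$ we have the torsion-free $G_2$-structure

$$\varphi_0=e_0\wedge\omega_0+\operatorname{Re}\Omega_0,\qquad \psi_0=\tfrac12\omega_0^2-e_0\wedge\operatorname{Im}\Omega_0 .$$

It belongs to a smooth family of invariant torsion-free structures

$$\varphi_y=t_y\,e_0\wedge\omega_y+\operatorname{Re}\Omega_y,\qquad [\varphi_y]=[\varphi_0]+y,$$

defined for small $y\in H^3(M,\mathbb R)^G$. Indeed, by the Bogomolov–Tian–Todorov theorem, the $G$-fixed part of the Kuranishi space of $V$ is smooth. The class $[\operatorname{Re}\Omega]\in H^3(V,\mathbb R)^G$ is a local coordinate on invariant complex structures with a holomorphic volume form. Since $h^{2,0}=0$, every nearby class in $H^2(V,\mathbb R)^G$ is Kähler. By Yau's theorem it contains a unique Ricci-flat form, which is invariant and depends smoothly on the data. Write this form as $t_y\omega_y$, with $\omega_y$ satisfying (3). We put $\psi_y=*_y\varphi_y$.

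Let $\mathcal G$ be the Green operator of $V$. For a $d_0$-closed $\zeta\in\mathcal A^4$, set

$$S_\varepsilon\zeta=\zeta-\varepsilon\,d^*\mathcal G(F\wedge\iota_\xi\zeta).$$

The 5-form $F\wedge\iota_\xi\zeta$ is closed on $V$, hence exact. Therefore $d_\varepsilon S_\varepsilon\zeta=0$. The correction term has one more derivative than $\zeta$.

A 4-form $\chi$ near $\psi_0$ is the dual form of a unique $G_2$-structure $\varphi_\chi$ near $\varphi_0$. The derivative of $\chi\mapsto\varphi_\chi$ is

$$J=*\big(\tfrac34\pi_1+\pi_7-\pi_{27}\big),$$

where the $\pi_k$ are the projections onto $G_2$-types [Jo, §10.3]. We look for solutions of the form $\varphi=e^{3v}\varphi_\chi$ and $\Phi=2v$. The first line of (1) becomes

$$d_\varepsilon\chi=0,\qquad e^{-v}\tau(\varphi_\chi)=\lambda,\tag{4}$$

together with $H=\mathsf H$, where

$$\mathsf H=\tfrac76\lambda e^{3v}\varphi_\chi-e^{2v}*_\chi\big(d_\varepsilon\varphi_\chi-dv\wedge\varphi_\chi\big).\tag{5}$$

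In (4), $\tau$ is computed with $d_\varepsilon$.

## 3. Three lemmas

**Lemma 1.** *Let $\varepsilon>0$ and assume (4). Then $\int\mathsf H\wedge d_\varepsilon\iota_X\chi=0$ for every vector field $X$. If $R_\theta\wedge\chi=0$, then also $\operatorname{tr}(R_\theta\wedge R_\theta)\wedge\iota_X\chi=0$.*

*Proof.* Work on $K$ with $\lambda$ fixed, and consider the diffeomorphism-invariant functional

$$\mathcal W(\chi,v)=\int\tfrac12e^{2v}\varphi_\chi\wedge d\varphi_\chi-\tfrac73\lambda e^{3v}\mathrm{vol}_\chi .$$

Its $v$-derivative vanishes by (4). Since $\delta\mathrm{vol}_\chi=\frac14\varphi_\chi\wedge\delta\chi$, its $\chi$-derivative is

$$\int\Big(e^{2v}J(d\varphi_\chi+dv\wedge\varphi_\chi)-\tfrac7{12}\lambda e^{3v}\varphi_\chi\Big)\wedge\delta\chi .$$

As $\chi$ is closed, $\pi_7d\varphi_\chi=0$, so $Jd\varphi_\chi=\frac74\tau(\varphi_\chi)\varphi_\chi-*d\varphi_\chi$. Also $J(dv\wedge\varphi_\chi)=*(dv\wedge\varphi_\chi)$. Hence $\delta\mathcal W=\int\mathsf H\wedge\delta\chi$. Varying along the flow of $X$ gives the first claim.

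For the second, contract $X$ with the vanishing 8-form $\operatorname{tr}(R_\theta\wedge R_\theta)\wedge\chi$. ∎

In the next lemma $d=d_0$ and $*=*_0$. Let $\mathcal H^4$ be the space of invariant harmonic 4-forms on $M$. Let $U$ be the space of invariant exact 4-forms of type 27.

**Lemma 2.** *There is an $L^2$-orthogonal decomposition, valid also in Hölder spaces,*

$$\mathcal A^4=\mathcal H^4\oplus *d\mathcal A^2\oplus\{d\iota_X\psi_0\}\oplus\{dv\wedge\varphi_0\}\oplus U .$$

*The map $d*:U\to U$ is an isomorphism from $C^{k+1,1/2}$ to $C^{k,1/2}$. For $X$ that is $L^2$-orthogonal to $\xi$,*

$$\|X\|_{W^{1,2}}\le C\|d\iota_X\psi_0\|_{L^2}.\tag{6}$$

*Proof.* We use two facts about torsion-free $G_2$-structures [Br, §5.2]. The Laplacian preserves types. If $\zeta$ is a closed 4-form of type 27, then $d*\zeta$ has type 27.

The third and fourth summands are orthogonal. Indeed, $*(dv\wedge\varphi_0)=-\iota_{\nabla v}\psi_0$, so

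$$\langle d\iota_X\psi_0,dv\wedge\varphi_0\rangle_{L^2}=-\int\iota_X\psi_0\wedge\mathcal L_{\nabla v}\psi_0=0 .$$

Here $\iota_X\psi_0$ has type 7, while $\mathcal L_{\nabla v}\psi_0$ has types 1 and 27 because the Hessian is symmetric.

The same orthogonality holds for the symbols. Since $\mathfrak g_2$ contains no endomorphism of rank one, the operator $\mathcal P(X,v)=d(\iota_X\psi_0+v\varphi_0)$ has injective symbol. The exact 4-forms therefore split as $\operatorname{im}\mathcal P$ plus the exact forms in $\ker\mathcal P^*$. Note that $\mathcal P^*\sigma=0$ if and only if $d*\sigma$ has type 27.

The second quoted fact gives $U\subset\ker\mathcal P^*$. Conversely, let $\sigma$ be exact with $d*\sigma$ of type 27. Then $\Delta\sigma=d*d*\sigma$ has type 27, so $(\pi_1+\pi_7)\sigma$ is harmonic. It vanishes because $\sigma$ is orthogonal to harmonic forms. With Hodge theory, this proves the decomposition.

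The operator $d*$ preserves $U$, and its square is $\Delta$, which is invertible on $U$. Finally, if $\mathcal L_X\psi_0=0$ then $X$ is Killing, hence parallel, hence a multiple of $\xi$. The elliptic estimate gives (6). ∎

We next deform $\theta_0$. Let $a$ be an invariant 1-form and $s$ an invariant 0-form, both with values in $\mathfrak{su}(TV)$. Put $\theta=\theta_0+a$, and compute its curvature using $d_\varepsilon$. Consider the equations

$$R_\theta\wedge\chi+*_0d_\theta s=0,\qquad d_{\theta_0}^*a=0,\tag{7}$$

where the adjoint is taken on $(M,\varphi_0)$.

**Lemma 3.** *For $(\varepsilon,\chi)$ near $(0,\psi_0)$ in $\mathbb R\times C^{4,1/2}$, system (7) has a unique small solution $(a,s)\in C^{4,1/2}$. It depends smoothly on $(\varepsilon,\chi)$ and vanishes at $(0,\psi_0)$. If $d_\varepsilon\chi=0$, then $R_\theta\wedge\chi=0$.*

*Proof.* Write $d$ for $d_{\theta_0}$ on $M$. The linearisation of (7) is the self-adjoint elliptic operator

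$$(a,s)\mapsto\big(*(\psi_0\wedge da)+ds,\ d^*a\big).$$

We show that its invariant kernel is zero.

For a kernel element, apply $d^*$ to the first component and use $R_{\theta_0}\wedge\psi_0=0$. This shows that $s$ is parallel, so $s=0$ because the holonomy is $SU(3)$. Write $a=b+ue_0$. The remaining equations on $V$ are

$$\omega_0^2\wedge db=0,\qquad \tfrac12\omega_0^2\wedge du+\operatorname{Im}\Omega_0\wedge db=0,\qquad d^*b=0 .$$

Multiply the $(3,2)$ and $(2,3)$ parts of the middle equation by $i$ and $-i$ respectively. The result is $*_Vdu=\operatorname{Re}\Omega_0\wedge db$. Since $R_{\theta_0}$ has type $(1,1)$, it follows that $d*_Vdu=0$, so $u=0$.

Now $db$ is primitive of type $(1,1)$ and $d^*b=0$. By the Kähler identities, $b^{0,1}$ is $\bar\partial$-harmonic. It vanishes by (A3). The implicit function theorem gives the solution of (7).

If $d_\varepsilon\chi=0$, applying $d_\theta$ to (7) gives $d_\theta*_0d_\theta s=0$. Integration by parts gives $d_\theta s=0$. ∎

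## 4. Proof of Theorem B

### Step 1. Solving modulo auxiliary terms

The parameters are $\varepsilon$, $y$, and a $G$-invariant harmonic 3-form $\rho$ on $V$ near $\rho_0=\operatorname{Re}\Omega_0$. The unknown is $x=(\sigma,w,v,\lambda,B,X,z)$, where:

* $\sigma\in U$, $\lambda\in\mathbb R$ and $z\in\mathcal H^4$;
* $w$ and $v$ are functions of mean zero;
* $B$ is a coexact 2-form on $M$;
* $X$ is a vector field $L^2$-orthogonal to $\xi$.

We take $w$ in $C^{5,1/2}$ and the other fields in $C^{4,1/2}$. Set

$$\chi=S_\varepsilon(\psi_y+\sigma+dw\wedge\varphi_0).$$

Then $d_\varepsilon\chi=0$, and Lemma 3 supplies $\theta=\theta_0+a$ with $R_\theta\wedge\chi=0$. Let

$$\mathrm{CS}(a)=\tfrac1{8\pi^2}\operatorname{tr}_{\mathbb C}\big(2a\wedge R_{\theta_0}+a\wedge d_{\theta_0}a+\tfrac23a^3\big),$$

computed with $d_\varepsilon$. The flux we wish to realise is

$$H^\flat=\varepsilon(\rho-r^{-2}e_0\wedge D)+\varepsilon^2r^{-2}\big(\gamma-\mathrm{CS}(a)\big)+d_\varepsilon B .\tag{8}$$

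By (A2) and the identity $d_\varepsilon\mathrm{CS}(a)=c_2(\theta)-c_2(\theta_0)$,

$$d_\varepsilon H^\flat=-\varepsilon^2r^{-2}c_2(\theta).\tag{9}$$

Put $Z=\mathsf H-H^\flat$. To solve (1) with $\ell_s=\varepsilon/r$, it suffices to achieve (4) and $Z=0$. We first solve the weaker equations

$$*_0Z-z-d_0\iota_X\psi_0=0,\qquad e^{-v}\tau(\varphi_\chi)-\lambda=0.\tag{10}$$

Their left sides define a smooth map into $C^{3,1/2}$. When $\varepsilon=0$, the point $x=0$ solves (10) for all $y$ and $\rho$.

To linearise, use $J\sigma=-*\sigma$, $J(dw\wedge\varphi_0)=-\iota_{\nabla w}\psi_0$ and $\langle\mathcal L_Y\psi_0,\psi_0\rangle=4\operatorname{div}Y$. The $x$-derivative of (10) at $\varepsilon=0$, $y=0$, $x=0$ is

$$x\mapsto\Big(\tfrac76\lambda\psi_0-z-*dB+d\iota_{\nabla w-X}\psi_0+dv\wedge\varphi_0+d*\sigma,\quad \tfrac47\Delta w-\lambda\Big).\tag{11}$$

This is an isomorphism. The second component determines $w$ and $\lambda$. By Lemma 2, the first then determines $z,B,X,v,\sigma$.

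Thus (10) has a unique small solution $x(\varepsilon,y,\rho)$. It is smooth in the parameters, and $x(0,y,\rho)=0$.

### Step 2. The finite-dimensional equation

For $\zeta\in\mathcal H^4$, let $\zeta_y$ be the $\varphi_y$-harmonic form in its class. Since $Z=0$ at $\varepsilon=0$, the formula

$$\mathcal R(\varepsilon,y,\rho)(\zeta)=\varepsilon^{-1}\int Z\wedge S_\varepsilon\zeta_y$$

defines a map to $(\mathcal H^4)^*\cong H^3(M,\mathbb R)^G$ that is smooth across $\varepsilon=0$.

We compute it at $\varepsilon=0$. Drop the subscript $y$ from $t,\omega,\Omega$, and let primes denote $\varepsilon$-derivatives at $0$. Equations (5), (8) and (10) give

$$
\begin{aligned}
Z'&=\tfrac76\lambda'\varphi_y-*_y\big(tF\wedge\omega+d_0(\varphi_\chi'-v'\varphi_y)\big)-\rho+r^{-2}e_0\wedge D-d_0B',\\
7\lambda'&=\langle tF\wedge\omega+d_0\varphi_\chi',\psi_y\rangle_y .
\end{aligned}
$$

The $\omega$-harmonic representative of $[F]$ is $F_0+\kappa\omega$, where $F_0$ is primitive of type $(1,1)$ and $\kappa=\int F\omega^2/\int\omega^3$. Averaging the second equation gives

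$$\lambda'=\tfrac67t\kappa.\tag{12}$$

Moreover,

$$*_y\big(t(F_0+\kappa\omega)\wedge\omega\big)=t^2e_0\wedge(2\kappa\omega-F_0).$$

Exact forms and $\varphi_y$-coexact forms pair to zero with $\zeta_y$. Therefore

$$\mathcal R(0,y,\rho)=e_0\wedge\Big(t^2\big([F]-2\kappa[\omega]\big)+r^{-2}[D]\Big)+t\kappa[\operatorname{Re}\Omega]-[\rho].\tag{13}$$

At $y=0$ we have $t=\kappa=1$, and (A1) gives $\mathcal R(0,0,\rho_0)=0$.

We claim that the $y$-derivative of (13) is invertible there. Let dots denote derivatives along a vector in its kernel, and put $q=\kappa[\omega]$. The $e_0$-component gives $\dot q=\dot t\,[F-2\omega_0]$. Differentiating the identity $[F]q^2=q^3$ yields

$$0=\dot t\int(F-2\omega_0)(2F\omega_0-3\omega_0^2)=\dot t\int(2F^2\omega_0-\omega_0^3).$$

By (A1), $\dot t=0$, and so $\dot q=0$. It follows that $[\dot\omega]=-\dot\kappa[\omega_0]$. The other component of (13) gives $[\operatorname{Re}\dot\Omega]=-\dot\kappa[\operatorname{Re}\Omega_0]$. Since $[\dot\Omega]\in H^{3,0}\oplus H^{2,1}$, this means $[\dot\Omega]=-\dot\kappa[\Omega_0]$. Differentiating the integral of (3) now gives $3\dot\kappa=2\dot\kappa$. Hence $\dot\kappa=0$ and $\dot y=0$, proving the claim.

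The implicit function theorem gives a smooth function $y(\varepsilon,\rho)$ with $y(0,\rho_0)=0$ that solves $\mathcal R=0$.

### Step 3. The auxiliary terms vanish

Let $\varepsilon>0$ and $y=y(\varepsilon,\rho)$. Put $T=S_\varepsilon z_y+d_\varepsilon\iota_X\chi$. Then $\int Z\wedge T=0$. For the first summand of $T$, this is the equation $\mathcal R=0$. For the second, it follows from Lemma 1, (9) and Stokes' theorem.

By (10), $*_0Z=z+d_0\iota_X\psi_0$. Using (6) and the orthogonality in Lemma 2,

$$\|T-*_0Z\|_{L^2}\le\delta\big(\|z\|_{L^2}+\|X\|_{W^{1,2}}\big)\le C\delta\|Z\|_{L^2},$$

where $\delta\to0$ as $(\varepsilon,\rho)\to(0,\rho_0)$. Thus

$$0=\int Z\wedge T\ge(1-C\delta)\|Z\|_{L^2}^2 .$$

So $Z=0$ for all $(\varepsilon,\rho)$ near $(0,\rho_0)$ with $\varepsilon>0$.

### Step 4. Smoothness

Put $\beta=dw$. The fields $(\sigma,\beta,v,B,X)$ satisfy (10) together with $d_0\sigma=0$, $d_0\beta=0$ and $d_0^*B=0$. This first-order system is linear in their derivatives, with coefficients that are smooth functions of $\chi$ and $v$. The term $S_\varepsilon-1$ gains a derivative and is of lower order.

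At the base point the symbol is injective. To see this, take a covector $p\ne0$ and an element of the kernel. The added equations give $p\wedge\sigma=0$, $\beta\in\mathbb Rp$ and $\iota_pB=0$. The second component of (11) gives $\beta=0$. The first gives

$$-*(p\wedge B)-p\wedge\iota_X\psi_0+v\,p\wedge\varphi_0+p\wedge*\sigma=0 .$$

These four terms are mutually orthogonal:

* The first is orthogonal to every multiple of $p$.
* The middle two are orthogonal as in Lemma 2.
* Since $\iota_p*\sigma=0$, we have $\langle p\wedge*\sigma,p\wedge\mu\rangle=|p|^2\langle*\sigma,\mu\rangle$. This vanishes when $\mu$ has type 1 or 7.

Each term therefore vanishes, and so do $B,X,v,\sigma$.

Injectivity of the symbol is an open condition, so it holds at our solution. Suppose all the fields are $C^{k,1/2}$. Schauder theory for (7) shows that $(a,s)\in C^{k+1,1/2}$. Schauder theory for the present system then shows the same for $(\sigma,\beta,v,B,X)$. By induction, all the fields are smooth.

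### Step 5. Quantisation and estimates

The $G$-invariant harmonic 3-forms with integral periods form a full lattice in $H^3(V,\mathbb R)^G$. For each small $\varepsilon>0$, we can therefore choose such a form $\nu$ with

$$\rho:=\varepsilon r^{-2}\nu=\rho_0+O(\varepsilon).$$

With $H=\mathsf H=H^\flat$, equation (8) reads

$$\ell_s^{-2}H=\nu-\eta\wedge D+\gamma-\mathrm{CS}(a)+\text{exact}.$$

On $K$ we have $\pi^*\hat F=\mathbf i(\eta)$, so $\pi^*(\hat F\cdot\hat D)=\mathbf i(\eta\wedge D)$. Also $\mathbf i(\nu)=0$ and $\mathbf i(\mathrm{CS}(a))=\hat c_2(\theta)-\pi^*\hat c_2(\theta_0)$. Hence (A2) gives $\mathbf i(\ell_s^{-2}H)=-\hat c_2(\theta)$. By (2), this is (Q1).

Smooth dependence on the parameters shows that $y$, $x$ and $a$ are $O(\varepsilon)$. Equation (12) gives $\lambda=\frac67\varepsilon+O(\varepsilon^2)$.

Finally, $\theta$ preserves $g_\varepsilon$. Conjugate it by the positive symmetric isometry $(TK,g_\varepsilon)\to(TK,g)$, which is $1+O(\varepsilon)$ in $C^4$. This makes $\theta$ compatible with $g$ and preserves (1), (Q1) and the estimates. Theorem B follows. ∎

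## 5. Admissible data with $r\to\infty$

In Theorem B the fibre has length approximately $r\ell_s$. We now find admissible data on a fixed circle bundle with $r$ arbitrarily large.

### 5.1 Criteria for (A2) and (A3)

For degree-four characters on $V$, write $\hat x\equiv\hat x'$ if $\hat x-\hat x'=\mathbf i(\gamma)$ with $\gamma$ orthogonal to the harmonic forms.

**Lemma 4.** *For a holomorphic bundle $E$ on $V$, the character $\hat c_2(E)$ of a Chern connection is independent of the Hermitian metric up to $\equiv$. If $E$ is an extension of $E''$ by $E'$, then $\hat c_2(E)\equiv\hat c_2(E'\oplus E'')$. If $\hat c_2(TV)\equiv\hat F\cdot\hat D$, then (A2) holds.*

*Proof.* The Chern–Simons form between two Chern connections is $d^c$-exact modulo exact forms [BC]. On a compact Kähler manifold, such forms are orthogonal to the harmonic forms. This proves the first claim.

For the second, scale the second fundamental form by $c\in(0,1]$. This does not change the isomorphism class of $E$, and we can let $c\to0$.

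For the last claim, we may take $\gamma$ to be coexact. It is then determined by the invariant form $d\gamma$, so it is invariant. ∎

In particular, a product $\hat c_1(L)\hat c_1(L')=\hat c_2(L\oplus L')$ is independent of the metrics up to $\equiv$.

**Lemma 5.** *Let $0\to TV\to E\to N\to0$ be a $G$-equivariant exact sequence, with $N$ a line bundle. Then (A3) holds provided that:*

1. *$H^1(\operatorname{End}E)^G=0$;*
2. *$H^0(\operatorname{End}E)^G\to H^0(E^*\otimes N)^G$ is onto;*
3. *$H^1(E^*\otimes N)^G=0$.*

*Proof.* Tensoring the sequence with $E^*$ and using the first two conditions gives $H^1(E^*\otimes TV)^G=0$. The dual sequence, tensored with $TV$, then embeds $H^1(\operatorname{End}TV)^G$ in $H^2(N^*\otimes TV)^G$. Since $H^1(\mathcal O_V)=0$, this group embeds in $H^2(N^*\otimes E)^G$. The last group vanishes by the third condition and Serre duality, because $G$ fixes $\Omega_0$. ∎

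### 5.2 The Hesse surface

Consider the elliptic surface

$$\Sigma=\{s(x_0^3+x_1^3+x_2^3)+t\,x_0x_1x_2=0\}\subset\mathbb P^1\times\mathbb P^2,\qquad f:\Sigma\to\mathbb P^1 .$$

We use the following classical facts [AD].

* The surface is the blow-up of $\mathbb P^2$ at nine points. The fibration has nonconstant $j$-invariant and four singular fibres, each a triangle.
* The Hessian group $\Gamma\rtimes SL_2(\mathbb F_3)$, with $\Gamma=(\mathbb Z/3)^2$, acts on $\mathbb P^2$ and on $\Sigma$. It acts on the base through the tetrahedral group $A_4$.
* The group $\Gamma$ acts by translations on the smooth fibres and permutes the nine exceptional curves transitively.
* The element $\upsilon=-1\in SL_2(\mathbb F_3)$ is fibrewise inversion, given by $x_1\leftrightarrow x_2$.

Let $P=\Gamma\rtimes Q_8$, where $Q_8\subset SL_2(\mathbb F_3)$ is the quaternion group. Then $P$ has order 72 and acts on the base through the Klein four-group $W$.

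We have $R^1f_*\mathcal O=L^{-1}$ with $\deg L=1$, and $K_\Sigma=f^*(K_{\mathbb P^1}\otimes L)$. The group $\Gamma$ acts trivially on $L$, and $\upsilon$ acts by $-1$.

**Lemma 6.**

*(a) $H^0(\operatorname{End}_0T\Sigma)=0$ and $H^1(\operatorname{End}_0T\Sigma)^P=0$.*

*(b) There are $P$-equivariant isomorphisms $f_*\Omega^1_\Sigma\cong K_{\mathbb P^1}$ and $(R^1f_*\Omega^1_\Sigma)^\Gamma\cong\mathcal O$.*

*Proof.* (a) An endomorphism of $T\Sigma$ descends to $\mathbb P^2$ by Hartogs' theorem, and $T\mathbb P^2$ is simple. So $H^0=0$. Since $-K_\Sigma$ is effective, Serre duality gives $H^2=0$. It remains to show that the holomorphic Lefschetz numbers $\Lambda(g)$ of $\operatorname{End}_0T\Sigma$ sum to zero over $P$.

Riemann–Roch gives $\Lambda(1)=3+c_1^2-4c_2=-45$. For $g\ne1$, we check below that the equivariant Chern character of $\operatorname{End}_0T\Sigma$ on the fixed locus is a constant $c_g$. The Lefschetz number of $\mathcal O_\Sigma$ is 1, so the holomorphic Lefschetz formula [AS] then gives $\Lambda(g)=c_g$.

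* The 8 nontrivial elements of $\Gamma$ have determinant 1 at their fixed points, by the formula for $K_\Sigma$. The eigenvalues are $e^{\pm2\pi i/3}$, so the fixed points are isolated and $c_g=0$.
* The 9 elements of $\Gamma\upsilon$ are involutions conjugate to $\upsilon$, with determinant $-1$ at their fixed points. Their fixed loci are curves. On these the character has the form $1-e^x-e^{-x}$ with $x^2=0$, so $c_g=-1$.
* The other 54 elements satisfy $g^2\in\Gamma\upsilon$ and act nontrivially on the base. A fixed curve of $\upsilon$ is either the line $x_1=x_2$ or an exceptional curve, and so dominates the base. Hence $g$ has only isolated fixed points. The squares of its eigenvalues are $1$ and $-1$, so the ratio of the eigenvalues is $\pm i$. Thus $c_g=1+i-i=1$.

The sum is $-45+0-9+54=0$.

(b) On a general fibre $C$, the Kodaira–Spencer class is nonzero. So the extension $0\to\mathcal O_C\to\Omega^1_\Sigma|_C\to\Omega^1_C\to0$ does not split. Its sections are therefore conormal, and $H^1(\Omega^1_\Sigma|_C)\cong H^1(\Omega^1_C)$. As $df$ has only isolated zeros, it follows that $f_*\Omega^1_\Sigma=K_{\mathbb P^1}$. It also follows that $\mathcal F=(R^1f_*\Omega^1_\Sigma)^\Gamma$ has rank one.

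The space $H^1(\Omega^1_\Sigma)^\Gamma$ has dimension two. It is spanned by the hyperplane class and the sum of the exceptional curves. The Leray sequence gives $h^0(\mathcal F)=1$. The hyperplane class provides a $P$-invariant section of $\mathcal F$ that is not torsion. Hence $\mathcal F=\mathcal O(k)\oplus\text{torsion}$ with $k\ge0$. Since $h^0(\mathcal F)=1$, this section trivialises $\mathcal F$. ∎

Since $T\Sigma=\Omega^1_\Sigma\otimes K_\Sigma^{-1}$, part (b) shows that

$$\upsilon\text{ acts by }+1\text{ on }(R^qf_*\Omega^1_\Sigma)^\Gamma\text{ and by }-1\text{ on }(R^qf_*T\Sigma)^\Gamma.\tag{14}$$

### 5.3 The threefold

The critical values of $f$ are the vertices of a tetrahedron preserved by $A_4$. Let $m\in\operatorname{Aut}\mathbb P^1$ be a quarter turn about an axis of $W$. It normalises $W$ and sends this tetrahedron to the dual one. Put $f_1=f$ and $f_2=m\circ f$, and define

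$$V=\{(p,p')\in\Sigma\times\Sigma: f_1(p)=f_2(p')\}\subset\mathbb P^1\times\mathbb P^2\times\mathbb P^2 .$$

The critical values of $f_1$ and $f_2$ are disjoint. So $V$ is a smooth, simply connected Calabi–Yau threefold with $h^{1,1}=h^{2,1}=19$ [Sc]. Let $p_1,p_2:V\to\Sigma$ and $\varpi:V\to\mathbb P^1$ be the projections.

The pairs in $P\times P$ that induce the same map on the base, through $f_1$ and $f_2$ respectively, act on $V$. Let $G$ be the subgroup that fixes the holomorphic volume form. It contains the group

$$G_0=\langle\Gamma\times\Gamma,(\upsilon,\upsilon)\rangle .$$

The square of every such pair lies in $G_0$, so every pair acts on the volume form by $\pm1$. The pairs $(\upsilon,1)$ and $(1,\upsilon)$ act by $-1$. It follows that both projections $G\to P$ are onto.

Let $F,h_1,h_2$ be the hyperplane classes of the three ambient factors, and put $h=h_1+h_2$. These classes are $G$-invariant. For an integer $n\ge3$, set

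$$D=4h-nF,\qquad r^2=3n-4,\qquad [\omega_0]=r^{-2}\big((n-2)F+2h\big).\tag{15}$$

The last class is Kähler. Let $\omega_0$ be its Ricci-flat representative, normalise $\Omega_0$ by (3), and represent $F$ and $D$ by harmonic forms.

**Proposition 7.** *These data are admissible for every $n\ge3$.*

*Proof.* **(A1).** The relation $2\omega_0=F+r^{-2}D$ follows from (15). In cohomology, $F^2=0$ and $Fh^2=h^3=18$. Therefore

$$\int F\omega_0^2=72r^{-4},\qquad \int\omega_0^3=72(3n-4)r^{-6}=72r^{-4},\qquad \int F^2\omega_0=0 .$$

For the other two conditions, put $T_i=p_i^*T\Sigma$ and $N=\varpi^*T\mathbb P^1$. We use the equivariant exact sequence

$$0\to TV\to T_1\oplus T_2\xrightarrow{\ df_1-df_2\ }N\to0.\tag{16}$$

**(A2).** On $\Sigma$, the number $c_2=12$ is four times the product of the fibre class and the hyperplane class. Since $H_3(\Sigma,\mathbb Z)=0$, a degree-four character on $\Sigma$ is determined by its curvature. By the $dd^c$-lemma, the corresponding two characters differ by $\mathbf i(d^cb)$ for some 2-form $b$. Pulling back gives $\hat c_2(T_i)\equiv4\hat F\hat h_i$.

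Next, $\hat F^2\equiv0$, because we may use a metric pulled back from $\mathbb P^1$. Also $\det T_i\cong\varpi^*\mathcal O(1)$ and $\hat c_1(\theta_0)=0$. Lemma 4, the Whitney formula and (16) give

$$\hat c_2(TV)\equiv\hat c_2(T_1\oplus T_2)\equiv4\hat F\hat h\equiv\hat F\hat D .$$

By Lemma 4, (A2) holds.

**(A3).** We apply Lemma 5 to (16). Let $A$ and $A'$ be any of $\mathcal O_\Sigma$, $\Omega^1_\Sigma$, $T\Sigma$. Their $\Gamma$-invariant direct images are locally free, by Lemma 6(b). The relative Künneth formula for the flat maps $f_i$ therefore gives

$$\big(R^q\varpi_*(p_1^*A\otimes p_2^*A')\big)^{\Gamma\times\Gamma}=\bigoplus_{i+j=q}(R^if_{1*}A)^\Gamma\otimes(R^jf_{2*}A')^\Gamma.\tag{17}$$

For $T_1^*\otimes T_2$ and $T_2^*\otimes T_1$, the element $(\upsilon,\upsilon)$ acts by $-1$ on (17), by (14). So these bundles have no $G$-invariant cohomology.

We have $p_{i*}\mathcal O_V=\mathcal O_\Sigma$ and $R^1p_{i*}\mathcal O_V\cong f_i^*\mathcal O(-1)$. By Lemma 6(a), the bundle $\operatorname{End}_0T\Sigma\otimes f_i^*\mathcal O(-1)$ has no sections. The Leray sequence then gives

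$$H^1(V,\operatorname{End}_0T_i)^G=H^1(\Sigma,\operatorname{End}_0T\Sigma)^P=0 .$$

Since $H^1(\mathcal O_V)=0$, the first condition of Lemma 5 holds.

Finally, by (17) and Lemma 6(b), the $G_0$-invariant part of $R^q\varpi_*(T_i^*\otimes N)$ is $\mathcal O$ for $q=0$ and $T\mathbb P^1$ for $q=1$. Hence

$$H^0(T_i^*\otimes N)^G=\mathbb C\,df_i,\qquad H^1(T_i^*\otimes N)^G=H^0(T\mathbb P^1)^W=0 .$$

The last equality holds because the Klein four-group fixes no nonzero element of $\mathfrak{sl}_2$. Up to sign, $df_i$ is the image of the projection onto $T_i$. This verifies the other two conditions of Lemma 5. ∎

## 6. Proof of Theorem A

First fix admissible data, and consider the solutions of Theorem B as $\varepsilon\to0$. We have

$$\ell=\frac2\varepsilon\big(1+O(\varepsilon)\big),\qquad \ell_s=\frac\varepsilon r,\qquad \operatorname{diam}(K,g)=\operatorname{diam}V+O(\varepsilon).\tag{18}$$

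**Curvature.** Since $de_0=\varepsilon F$, the Levi-Civita connection of $g_\varepsilon$ is $\theta_0+O(\varepsilon)$, with all derivatives. By Theorem B, the connections $\nabla^g$, $\nabla^g-\frac12H$ and $\theta$ are all $\theta_0+O(\varepsilon)$ in $C^1$. Each therefore has curvature $\pi^*\mathrm{Rm}_V+O(\varepsilon)$. As $V$ is not flat, the ratios in part 3 of Theorem A are $O(\varepsilon)$. Moreover,

$$\alpha'\sup\big(|\mathrm{Rm}_g|+|R_\theta|+|H|^2+|d\Phi|^2\big)=O(\varepsilon^2).$$

**Injectivity radius.** Use normal coordinates on $V$ and radial gauge for $\eta$. These show that $(K,\varepsilon^{-2}g)$ converges to the flat manifold $(\mathbb R/\mathbb Z)\times\mathbb R^6$ in the pointed $C^3$ topology, uniformly in the base point. Hence, for small $\varepsilon$,

$$\operatorname{inj}(K,g)\ge\varepsilon/4=r\ell_s/4.\tag{19}$$

**Spectrum.** We now consider all forms on $K$, with no invariance assumption. By the Weitzenböck formula, the Rayleigh quotient of the Hodge Laplacian of $g$ is $(1+O(\varepsilon))Q+O(\varepsilon)$. Here $Q$ is the corresponding quotient formed with $g_\varepsilon$, the connection $\theta_0$ and the curvature $\pi^*\mathrm{Rm}_V$.

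The quadratic form defining $Q$ splits into Fourier modes along the fibres. On the nonzero modes, $Q\ge(2\pi/\varepsilon)^2-C$. On the zero mode, $Q$ is the Rayleigh quotient of the Hodge Laplacian of $V$ acting on $\Omega^*(V)\oplus e_0\wedge\Omega^*(V)$.

By the min–max principle, the $k$th eigenvalue on $K$ converges to the $k$th eigenvalue of this operator, for each $k$. For the Schoen threefold its kernel has dimension $2\sum_pb_p(V)=160$. So the 161st eigenvalue has a positive limit. Since $\Phi=O(\varepsilon)$, the same argument on functions shows that $\mu_1$ converges to the first positive eigenvalue of $V$.

**The sequence.** Take the data of Proposition 7. The manifold $K$ depends only on $V$ and $[F]$, so it is independent of $n$. It is the pullback of the Hopf bundle by $\varpi$. It is simply connected, because $V$ is and $F$ has degree one on a section of $\varpi$.

For each $n\ge3$, choose $\varepsilon_n$ so small that:

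* inequality (19) holds;
* $\operatorname{diam}(K,g)/\ell$, the curvature quantity in part 2, and the ratios in part 3 are less than $1/n$;
* $\ell^2$ times each of the two eigenvalues in part 1 exceeds $n$.

This is possible by (18) and the estimates above. Then $\operatorname{inj}(K,g)/\ell_s\ge\frac14\sqrt{3n-4}\to\infty$.

The rescaling $(\varphi,H,\alpha',\lambda)\mapsto(c^3\varphi,c^2H,c^2\alpha',c^{-1}\lambda)$ preserves (1), (Q1) and all these dimensionless quantities. We use it to give $\alpha'$ the prescribed value.

Finally, subtracting a constant $c$ from $\Phi$ preserves all of the above, and multiplies the positive number in (Q2) by $e^{2c}$. Choose $c$ so that this number is an integer and $\sup e^\Phi<1/n$. This proves Theorem A. ∎

**Remark.** For fixed $n$, let $\mathcal N=\|\nu\|_{L^2}\asymp\varepsilon^{-1}$ measure the integral flux chosen in Step 5. Then (18) gives $\operatorname{diam}K\asymp\mathcal N\ell_s$ and $\ell\asymp\mathcal N^2\ell_s$. The lightest spin-two Kaluza–Klein mass is therefore comparable to $(\ell\,\ell_s)^{-1/2}$, rather than to $\ell^{-1}$.
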